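# First-order theories of automatic sets in two bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of natural numbers is $k$-automatic if a finite automaton recognizes the base-$k$ expansions of its elements. The monadic second-order theory of $(\mathbb N,<)$ is known to stay decidable if one adds finitely many sets that are automatic in a common base, or the powers of two different bases. It is shown that for all multiplicatively independent $k$ and $\ell$ there are a $k$-automatic set $P$ and an $\ell$-automatic set $Q$ such that already the first-order theory of $(\mathbb N,<,P,Q)$ is undecidable. Addition is not used. Hence a family of bases preserves decidability if and only if its members are pairwise multiplicatively dependent. Moreover, LTL model checking is undecidable for the product of a fixed $2$-automatic word and a fixed $3$-automatic word.

## 1 Introduction

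The question of which predicates can be added to the ordered natural numbers without losing decidability goes back to the beginnings of automata theory. Büchi [6] proved that the monadic second-order (MSO) theory of $(\mathbb N,<)$ is decidable. Elgot and Rabin [10] showed that one may add the factorials, or the powers of a fixed integer. Later, Semënov [16] and Carton and Thomas [7] proved the same for every effectively almost periodic predicate and every morphic predicate, respectively. See [3] for a survey.

Less is known when several predicates are added at once. By coding Turing machines into them, Semënov [16] built two effectively almost periodic predicates whose joint theory is undecidable. The method of Carton and Thomas handles only one predicate, and they left the case of several morphic predicates open; see also [3, Section 4].

In this paper we study the most basic morphic predicates, the *automatic sets* [1]. Sets that are automatic in a common base can be combined into a single morphic word, so the problem arises only for *multiplicatively independent* bases $k$ and $\ell$, i.e., when $\log_k\ell$ is irrational. By Cobham's theorem [8], only ultimately periodic sets are automatic in both. The known results on logics that combine two such bases fall into two groups:

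- **With addition.** Villemaire [17] proved that $(\mathbb N,+,V_k,V_\ell)$ has an undecidable first-order theory, where $V_k(x)$ is the largest power of $k$ dividing $x$. This was strengthened by Bès [4], and then by Hieronymi and Schulz [11], who showed that $(\mathbb N,+,k^{\mathbb N},\ell^{\mathbb N})$ is already undecidable. For coprime bases, the existential theory of Villemaire's structure is decidable [14].
- **With order only.** Berthé, Karimov, Nieuwveld, Ouaknine, Vahanwala and Worrell [2] proved that even the MSO theory of $(\mathbb N,<,k^{\mathbb N},\ell^{\mathbb N})$ is decidable.

Our main result states that Villemaire's theorem survives the removal of addition. For all multiplicatively independent $k,\ell$ there are a $k$-automatic set $P$ and an $\ell$-automatic set $Q$ such that the first-order theory of $(\mathbb N,<,P,Q)$ is undecidable (Thm. 1). Thus the problem of Carton and Thomas has a negative answer even for automatic predicates, and we can say exactly which families of bases preserve decidability (Thm. 2). By the result of [2], one cannot expect undecidability for all nonperiodic $P$ and $Q$, as one has in the presence of addition.

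As in [11], we show that every finite pattern occurs in a definable family, and then encode the halting problem. Arguments based on the occurrence of all patterns are developed further in [13]. In our setting the order is the only binary relation, so both the grid and the patterns need a new source. The proof has three steps.

1. We regard the intervals between consecutive powers of $\ell$ as rows. Multiplication by $\ell$ is not available as a function, but it preserves automaticity in every base. This lets a formula read row $j+1$ from inside row $j$.
2. The base-$k$ carries that occur when a power of $\ell$ is added to a suitable number realize every finite two-dimensional pattern. For this we only prescribe leading and trailing digits of powers of $\ell$. The middle digits cancel.
3. The pattern is surrounded by digits that we do not control, so a formula has to locate it in each row. This step depends on the prime factors of $k$ and $\ell$.

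## 2 Preliminaries

Let $\mathbb N=\{0,1,2,\dots\}$. For $m\ge2$ and an integer $x\neq0$, let $v_m(x)$ be the largest $e$ with $m^e\mid x$. Digits are numbered from $0$, starting with the least significant one.

**Automatic sets.** A set is *$k$-automatic* if the base-$k$ expansions of its elements form a regular language. Equivalently, it is first-order definable in $(\mathbb N,+,V_k)$ [5]. The $k$-automatic sets include the residue classes and coincide with the $k^d$-automatic sets for every $d\geq1$. They are closed under Boolean operations and under images and preimages of maps $x\mapsto cx+d$. A set is *sparse* if it has $(\log N)^{O(1)}$ elements below $N$.

**Number theory.** We use three standard facts.

- **(N1)** If $\alpha$ is irrational and $J\subseteq\mathbb R/\mathbb Z$ is an interval, then the $h$ with $h\alpha\in J$ have relative density $|J|$ in every residue class.
- **(N2)** If the prime $p$ does not divide $u\ge2$, then there is a constant $C_0$ with $v_p(u^d-1)\le v_p(d)+C_0$ for all $d\ge1$.
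- **(N3)** If $u,m\ge2$ are coprime, then there is $t_0\ge1$ such that $u^d\equiv y\pmod{m^t}$ is solvable for all $t$ and all $y\equiv1\pmod{m^{t_0}}$. The solutions $d$ form a residue class modulo a number that is at most $m^t$.

Fact (N1) is Weyl's theorem. The other two follow from the structure of the groups $(\mathbb Z/p^t\mathbb Z)^\times$ and the Chinese remainder theorem.

**Definability.** From now on $k,\ell\ge2$ are multiplicatively independent. We put $\lambda=\log_k\ell$ and $v=v_k$. A relation on $\mathbb N$ is *definable* if it is first-order definable from $<$, finitely many $k$-automatic sets, and finitely many sparse $\ell$-automatic sets. This notion does not change if $\ell$ is replaced by one of its powers.

**Lemma 1.** *If $X\subseteq\mathbb N$ is definable, then so is $\{x\mid \ell x\in X\}$.*

*Proof.* The map $(x,e)\mapsto\ell x+e$ is an order isomorphism from the lexicographically ordered set $\mathbb N\times\{0,\dots,\ell-1\}$ onto $\mathbb N$. In a formula for $X$, replace every variable by such a pair. Quantifiers over $e$ become finite disjunctions or conjunctions. A predicate $R$ is replaced by the sets $\{x\mid \ell x+e\in R\}$, which are automatic in the same base as $R$, and sparse if $R$ is sparse. ∎

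**Lemma 2.** *Let $P_1,\dots,P_m$ be $k$-automatic, and let $Q_1,\dots,Q_m$ be sparse and $\ell$-automatic. Then $(\mathbb N,<,P_1,\dots,P_m,Q_1,\dots,Q_m)$ is first-order interpretable in $(\mathbb N,<,P,Q)$ for some $k$-automatic $P$ and some sparse $\ell$-automatic $Q$.*

*Proof.* Let $L=2m+3$ and
$$P=L\mathbb N\cup(L\mathbb N+1)\cup\bigcup_{t=1}^m(LP_t+2t+1),\qquad Q=\bigcup_{t=1}^m(LQ_t+2t+1).$$
The multiples of $L$ are exactly the $y$ with $y,y+1\in P$. Represent $x$ by $Lx$. ∎

**Digit sums.** Fix a prime $\pi$ that does not divide $k-1$. Let $s(x)\in\mathbb F_\pi$ be the sum of the base-$k$ digits of $x$, taken modulo $\pi$. The fibres of $s$ are $k$-automatic. Define
$$\kappa(y,z)=s(y+z)-s(y)-s(z),\qquad \gamma(y,z)=\kappa(\ell y,z)-\kappa(y,z).$$
The value $\kappa(y,z)$ is $-(k-1)$ times the number of carries in the addition of $y$ and $z$. In particular, $\gamma(y,z)=0$ if $z<k^{v(y)}$.

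## 3 Sums of powers

Fix an integer $\Gamma$ with $\ell^\Gamma\ge16k^3\ell$. In Section 7 we will require $\Gamma$ to exceed one further constant. A *node* is a sum
$$x=c_1\ell^{j_1}+\dots+c_d\ell^{j_d}$$
with $1\le d\le5$, $c_1=1$, $c_t\in\{-1,1,2,\dots,k^3\ell\}$, $j_t\ge j_{t+1}+\Gamma$ and $j_d\ge0$. Its *type* is $(c_1,\dots,c_d)$ and its *level* is $j_d$. Whenever a formula refers to a node, the type is fixed. The nodes of each type form a sparse $\ell$-automatic set.

For $d\le4$, the *columns* of $x$ are the numbers $0\le h\le j_d-\Gamma$. The node $x+c\ell^h$ is the *$c$-child* of $x$ in column $h$, and $x$ is its *parent*. The *colour* of column $h$ is $\gamma(x,\ell^h)$.

**Lemma 3.** *For each type, the following are definable:*

*(a) the parent map;*

*(b) the order and the successor relation of the columns, as relations between the $c$-children of a node;*

*(c) for each $c>0$, the map $x+\ell^h\mapsto x+c\ell^h$;*

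*(d) the set of $1$-children whose column has a given colour.*

*Proof.* Associate with a node $x$ of level $j$ the interval of radius $\ell^j/8$ around $x$. By the choice of $\Gamma$, it contains the intervals of all children of $x$. Two different $c$-children of $x$ have disjoint intervals. By induction, different sums of the same type have disjoint intervals.

Hence the parent of a $c$-child is the nearest node of the parent's type below it if $c>0$, and above it if $c=-1$. This gives (a). The $c$-children of a node are monotone in the column, which gives (b).

For (c), let $\ell^e\le c<\ell^{e+1}$. If $h\ge e$, then the least $c$-child that is at least $x+\ell^h$ lies in column $h-e$. From there we advance by $e$ columns. The first $e$ columns are treated individually.

For (d), note that
$$\gamma(x,\ell^h)=s(\ell x+\ell^h)-s(\ell x)-s(x+\ell^h)+s(x).$$
The first term is $s(\ell(x+\ell^{h-1}))$ if $h\ge1$, and $s(\ell x+1)$ if $h=0$. So every term is a $k$-automatic function of the parent, the child, or the preceding child. ∎

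## 4 Carries

Much stronger results than the next lemma are known for digit sums of multiples of an integer; see [9, 15]. We give a short proof of the form that we need.

**Lemma 4.** *Let $m_1,\dots,m_r$ be positive integers such that no ratio $m_i/m_j$ with $i\ne j$ is an integral power of $k$. Then the functions $x\mapsto s(m_ix)$ on $\mathbb N$ are linearly independent over $\mathbb F_\pi$.*

*Proof.* Assume that $\sum_ic_i\,s(m_ix)=0$ for all $x$. We may assume that all $c_i$ are nonzero. We have $s(y)-s(y-1)=1-(k-1)v(y)$ for $y\geq1$. Comparing $x$ with $x-1$ shows that
$$\sum_ic_i\sum_{0\le d<m_i}v(m_ix-d)\tag{1}$$
is constant in $\mathbb F_\pi$ for $x\ge1$.

Call a positive integer *smooth* if all its prime divisors divide $k$. Write $m_i=q_in_i$, where $q_i$ is coprime to $k$ and $n_i$ is smooth. Let $q=\max_iq_i$ and $S=\{i\mid q_i=q\}$, and assume that $1\in S$. Let $a=1$ if $q>1$, and $a=0$ if $q=1$.

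Let $N$ be large, and let $x=(\eta+a)/q$, where $\eta$ is a positive multiple of $k^N$ with $\eta\equiv-a\pmod q$. Then
$$q(m_ix-d)=m_i\eta+(m_ia-qd).$$
If $m_ia\neq qd$, then $v(m_ix-d)=v(m_ia-qd)$ does not depend on $\eta$. The equation $m_ia=qd$ has a solution $0\le d<m_i$ exactly if $i\in S$, and in that case $m_ix-d=n_i\eta$. Hence, by (1),
$$\Psi(\eta)=\sum_{i\in S}c_i\,v(n_i\eta)$$
has the same value for all these $\eta$. Multiplying $\eta$ by a number coprime to $k$ does not change $\Psi(\eta)$. So $\Psi$ is constant on the smooth multiples of $k^N$.

Let $\mu$ be the Möbius function. For a smooth multiple $y$ of $k$, the sum $\sum_{d\mid k}\mu(d)\,v(y/d)$ counts the $e\ge1$ such that $k^e\mid y$ and $y/k^e$ is coprime to $k$. It is therefore $1$ if $y$ is a power of $k$, and $0$ otherwise. Choose a multiple $\eta$ of $k^{N+1}$ such that $n_1\eta$ is a power of $k$. No other $n_i\eta$ with $i\in S$ is a power of $k$. Thus
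$$0=\sum_{d\mid k}\mu(d)\,\Psi(\eta/d)=c_1,$$
a contradiction. ∎

For a given $n\ge1$ and $y,z\in\mathbb N$, define the matrix
$$G(y,z)=\big(\gamma(\ell^by,\ell^az)\big)_{0\le a,b<n}.$$
If $x$ is a node, then $G(x,\ell^h)_{a,b}$ is the colour of column $h+a$ of the node $\ell^bx$, provided that this column exists. We have $G(y,0)=G(0,z)=0$. Separate blocks of digits contribute separately:
$$G(y+k^Ny',\,z+k^Nz')=G(y,z)+G(y',z')\qquad\text{if }\ \ell^n(y+z)<k^N.\tag{2}$$

**Lemma 5.** *Let $n\ge1$, and let $k_0<k$ be a divisor of $k$. There are $H,\theta\ge1$ and numbers $y_A\in\mathbb N$ such that for every $A\in\mathbb F_\pi^{n\times n}$:*
$$G(y_A,\theta)=A,\qquad \ell^n(y_A+\theta)<k^H,\qquad k_0^H\mid y_A.$$

*Proof.* We first show that the matrices $G(y,z)$ span $\mathbb F_\pi^{n\times n}$. Otherwise a nontrivial linear combination of the functions $\kappa(\ell^by,\ell^az)$, with $a<n$ and $b\le n$, vanishes identically. Substituting $y=cx$ and $z=x$ gives a linear relation between the functions $s(mx)$ for the multipliers
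$$m=\ell^bc+\ell^a,\qquad m=\ell^bc,\qquad m=\ell^a.$$

We choose $c$ so that Lemma 4 applies. For large $c$, the multipliers of the first two kinds are distinct, and their ratios are close to integral powers of $\ell$. Since $\ell^e$ is not a power of $k$ for $e\ne0$, none of these ratios is a power of $k$. The ratio of two different multipliers of the third kind is not a power of $k$ either. Each remaining ratio is a power of $k$ only for a set of $c$ of density zero. So a suitable $c$ exists. By Lemma 4, the coefficients of all $s((\ell^bc+\ell^a)x)$ vanish, a contradiction.

Take pairs $(y_t,z_t)$ whose matrices form a basis, and list each of them $\pi-1$ times. Then every $A$ is the sum of the $G(y_t,z_t)$ over a set $S_A$ of indices. For large $M$, put
$$\theta'=\sum_tk^{Mt}z_t,\qquad y'_A=\sum_{t\in S_A}k^{Mt}y_t.$$
By (2), $G(y'_A,\theta')=A$.

Choose $H'$ with $\ell^n(y'_A+\theta')<k^{H'}$ for all $A$, and then $N$ with $\ell^nk_0^{N+H'}\le k^N$. Put $H=N+H'$ and $\theta=k^N\theta'$. Let $y_A$ be the least multiple of $k_0^H$ that is at least $k^Ny'_A$. Then $\ell^n(y_A-k^Ny'_A)<k^N$. This gives the required size bound and, by (2), $G(y_A,\theta)=A$. ∎

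## 5 Screens

The *$j$-th row* is $I_j=\{x\mid\ell^j<x<\ell^{j+1}\}$.

A *screen* consists of definable sets $Y\subseteq X\subseteq\mathbb N$ and an order $\prec$, which is either $<$ or $>$, with the following property. For every $m\ge1$ and every $M\in\{0,1\}^{m\times m}$ there are $j$ and multiples $x_0,\dots,x_{m-1}$ of $\ell$ such that for all $a,b<m$:

- the first $m$ elements of $X\cap I_{j+b}$ in the order $\prec$ are $\ell^bx_0,\dots,\ell^bx_{m-1}$;
- $\ell^bx_a\in Y$ if and only if $M_{a,b}=1$.

Nothing is required of the other elements of $X$.

**Proposition 1.** *If there is a screen, then there are a $k$-automatic set $P$ and a sparse $\ell$-automatic set $Q$ such that the first-order theory of $(\mathbb N,<,P,Q)$ is undecidable.*

*Proof.* After intersecting $X$ and $Y$ with $\ell\mathbb N$, we still have a screen. By Lemma 1, the sets $X'=\{x\mid\ell x\in X\}$ and $Y'=\{x\mid \ell x\in Y\}$ are definable. By Lemma 2, it suffices to reduce the halting problem to the first-order theory of $(\mathbb N,<,\ell^{\mathbb N},X,Y,X',Y')$.

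Let $w_j\in\{0,1\}^*$ be the word that records membership in $Y$ along $X\cap I_j$, in the order $\prec$. Since $X\cap I_{j+1}=\ell\,(X'\cap I_j)$, the word that records membership in $Y'$ along $X'\cap I_j$ is $w_{j+1}$.

Let $\mathcal M$ be a Turing machine. Write its configurations on a finite tape segment as words over an alphabet $\{1,\dots,\sigma\}$. Encode the letter $a$ by $110^a10^{\sigma+1-a}$, and append $111$ to the encoded configuration. No code is a proper prefix of another code. Let

- $\mathrm{Init}$ be the set of codes of initial configurations on blank tapes,
- $\mathrm{Halt}$ be the set of codes of halting configurations, and
- $\mathrm{Step}$ be the set of words over $\{0,1\}^2$ whose two tracks are codes of consecutive configurations of equal length.

The factor $110$ marks the beginning of each letter, and a computation step can be checked on windows of bounded length. So these three languages have first-order definitions, which can be computed from $\mathcal M$.

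Consider the sentence stating that there are powers $\ell^j\le\ell^{j'}$ such that:

1. $w_j$ has a prefix in $\mathrm{Init}$, and $w_{j'}$ has a prefix in $\mathrm{Halt}$.
2. For every $t$ with $j\le t<j'$ there is $z\in X\cap I_t$ such that $X$ and $X'$ have the same elements $x\preceq z$ in $I_t$, and the word that records membership in $Y$ and in $Y'$ along these elements belongs to $\mathrm{Step}$.

Assume that the sentence holds. Each of the words $w_j,\dots,w_{j'}$ then has a prefix that is a code, and this prefix is unique. By condition 2, these prefixes are consecutive configurations. Hence $\mathcal M$ halts on the blank tape.

Conversely, assume that $\mathcal M$ halts. Choose a sufficiently long tape segment, and let $M_{a,b}$ be the $a$-th bit of the code of the $b$-th configuration. Pad this to a square matrix. The rows provided by the screen satisfy the sentence. ∎

## 6 Screens when some prime divisor of $k$ does not divide $\ell$

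**Proposition 2.** *There is a screen in each of the following cases:*

*(i) $k$ and $\ell$ are coprime.*

*(ii) Some prime divisor of $k$ does not divide $\ell$, and some common prime divisor $q$ of $k$ and $\ell$ satisfies $v_q(\ell)/v_q(k)<\lambda$.*

Write $k=k_0k_1$, where $k_1>1$ is the largest divisor of $k$ coprime to $\ell$. Fix a prime $p\mid k_1$. Take $C_0$ from (N2) for $\ell$ and $p$, and $t_0$ from (N3) for $\ell$ and $k_1$.

In each row we will single out a node $\ell^j-\ell^i$ and display the matrix in its last columns. To be recognizable, this node has to be divisible by a large power of $k_1$. That power must still leave free the digits that carry the matrix.

Given $m\ge1$, let $n=2m$, and take $H,\theta,y_A$ from Lemma 5. Call a pair $(h,N)$ *admissible* if
$$\ell^h=z'+k^N\theta\quad\text{with}\quad 0\le z'<k^N/(2\ell^n).$$
By (N1), every residue class contains infinitely many $h$ that belong to an admissible pair. For admissible pairs, $N=\lambda h+O(1)$.

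**Lemma 6.** *There are a definable set of nodes of type $(1,-1)$, called good, and constants $\varepsilon,C>0$ with the following properties.*

*(a) If $R=\ell^j-\ell^i$ is good, then $v_p(R)\ge\varepsilon i-C$.*

*(b) For every $m$ there are arbitrarily large admissible pairs $(h,N)$ such that, with $i=h+m-1+\Gamma$, there are integers $w$ and $y'$ that satisfy*
$$t_0\le w\le N,\qquad 0\le y'<k^N/(2\ell^n),\qquad k_1^w\mid y',\qquad y'\equiv-\ell^i\pmod{k_0^{N+H}},$$
*and for every node $R=\ell^j-\ell^i$ divisible by $k_1^w$, the nodes $\ell^bR$ with $b<m$ are good.*

*Proof in case (ii).* Let $\rho$ be the minimum of $v_q(\ell)/v_q(k)$ over the primes $q\mid k_0$. Then $0<\rho<\lambda$. Call $R=\ell^j-\ell^i$ good if $k_1$ divides $R/k^{v(R)}$. This is a $k$-automatic condition.

For every prime $q\mid k_0$ we have $v_q(R)=i\,v_q(\ell)$. Hence $v(R)=\min\{\lfloor\rho i\rfloor,v_{k_1}(R)\}$, and $R$ is good exactly if $v_{k_1}(R)>\lfloor\rho i\rfloor$. This proves (a).

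For (b), let $w=\lfloor\rho(i+m)\rfloor+1$. The two congruences for $y'$ have a solution $0\le y'<k_0^{N+H}k_1^w$. Since $N-w=(\lambda-\rho)h+O(1)$, all required inequalities hold for large $h$. ∎

*Proof in case (i).* Here $k_0=1$ and $k_1=k$. We first show how a formula can estimate $v(x)$ for a node $x$. Call a column $h$ of $x$ *loud* if
$$s(x+c\ell^h)\ne s(x+ck^2\ell^h)\qquad\text{for some }1\le c\le k\ell.$$
This is definable by Lemma 3(c).

**Claim 1.** *If $k^3\ell^{h+1}<k^{v(x)}$, then $h$ is not loud. If $v(x)\ge2$ and $f(x)=\lfloor(v(x)-2)/\lambda\rfloor$ is a column of $x$, then $f(x)$ is loud.*

In the first situation, both digit sums equal $s(x)+s(c\ell^h)$.

For the second statement, let $e=v(x)$, $x=k^ex'$ and $h=f(x)$. Let $d\ne0$ be digit $0$ of $x'$. Adding $k-d$ to $x'$ produces some number $\nu\ge1$ of carries. If $\nu\ge2$, then adding $k$ to $x'$ produces $\nu-1$ carries. So $\kappa(x',t)\ne0$ for some $1\le t\le k$.

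Let $c$ be minimal with $ck^2\ell^h\ge tk^e$. Since $k^2\ell^h\le k^e<k^2\ell^{h+1}$, we have
$$c\le k\ell,\qquad tk^e\le ck^2\ell^h<(t+1)k^e,\qquad c\ell^h<k^e.$$
Hence $s(x+c\ell^h)=s(x)+s(c\ell^h)$, whereas $s(x+ck^2\ell^h)=s(x)+s(c\ell^h)+\kappa(x',t)$. This proves Claim 1.

Call a node $x$ *deep* if $v(x)\ge2$ and $x$ has no loud column. For a node of level $g$, Claim 1 gives
$$v(x)\ge\lambda g+3\ \Longrightarrow\ x\text{ is deep}\ \Longrightarrow\ v(x)\ge\lambda(g-\Gamma).\tag{3}$$

Choose constants $C_1\ge1$ and $C_2\ge2$ such that
$$\lambda(g-\Gamma)-C_0>\log_pg\quad(g\ge C_1),\qquad e-C_0>\log_p\big(p(e/\lambda+1)\big)\quad(e\ge C_2).\tag{4}$$
Let $R$ be a node of type $(1,-1)$. Call a column $h$ of $R$ *covered* if $R+\ell^h$ has a column $g\ge C_1$ such that $R+\ell^h-\ell^g$ is deep. Call $R$ *good* if $v(R)\ge C_2$ and every column of $R$ that is at least as large as some loud column is covered. By Lemma 3, this is definable.

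We prove (a). Let $R=\ell^j-\ell^i$ be good, let $e=v(R)$, and let $h$ be the least power of $p$ with $h\ge f(R)$. Then $h\le p(e/\lambda+1)$.

Assume that $h$ is a column of $R$. By Claim 1, $f(R)$ is loud, so $h$ is covered by means of some $g$ with $C_1\le g<h$. By (3), we have $v(\ell^h-\ell^g)\ge\min\{e,\lambda(g-\Gamma)\}$. Now (N2) gives
$$v_p(h-g)\ge\min\{e,\lambda(g-\Gamma)\}-C_0.$$
As $h$ is a power of $p$, we also have $v_p(h-g)=v_p(g)\le\log_pg<\log_ph$. This contradicts (4). So $h$ is not a column, which means that $i-\Gamma<p(e/\lambda+1)$. Since $v_p(R)\ge e$, (a) follows.

We prove (b), with $w=N$ and $y'=0$. Choose $W$ with $\ell^W\ge k^3\ell(\theta+1)$, and an integer $E\ge\lambda(W+C_1+2m)+3$. Choose a large admissible pair $(h,N)$ such that $h-W-C_1$ is a multiple of the order of $\ell$ modulo $k^E$. Let $R=\ell^j-\ell^i$ be a node divisible by $k^N$, and let $b<m$. Then $v(\ell^bR)\ge N\ge\max\{C_2,E\}$.

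By Claim 1, a loud column $h'$ of $\ell^bR$ satisfies $k^3\ell^{h'+1}\ge k^N>\ell^h/(\theta+1)$, and hence $h'>h-W$. So it suffices to show that every column $h'>h-W$ of $\ell^bR$ is covered. Such a column satisfies $h'<h+2m$. Put $g=h'-(h-W-C_1)$. Then
$$C_1\le g\le W+C_1+2m,\qquad h'-g\ge\Gamma,\qquad k^E\mid\ell^{h'}-\ell^g.$$
By (3), the node $\ell^bR+\ell^{h'}-\ell^g$ is deep. ∎

*Proof of Proposition 2.* In every row that contains a good node, take the least one. Let $X$ consist of the $1$-children of these nodes, and let $Y$ consist of those among them whose column has colour $1$. Let $\prec$ be $>$.

Let $M\in\{0,1\}^{m\times m}$. Choose $A\in\mathbb F_\pi^{n\times n}$ with $A_{m-1-a+b,\,b}=M_{a,b}$ for all $a,b<m$. Take $h,N,i,w,y'$ from Lemma 6(b) with $h$ large, and write $\ell^h=z'+k^N\theta$. Put
$$B=A-G(y',z'),\qquad y=y'+k^Ny_B.$$
Then $k_1^w\mid y$ and $y\equiv-\ell^i\pmod{k_0^{N+H}}$. Moreover $\ell^n(y+\ell^h)<k^{N+H}$.

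Since $w\ge t_0$, fact (N3) gives $j$ with $k^{N+H}\le j-i\le2k^{N+H}$ and
$$\ell^{j-i}\equiv1+y\ell^{-i}\pmod{k_1^{N+H}}.$$
This $j$ is large enough for $k_0^{N+H}$ to divide $\ell^j$. Hence the node $R=\ell^j-\ell^i$ satisfies $R\equiv y\pmod{k^{N+H}}$. Applying (2) twice gives
$$G(R,\ell^h)=G(y,\ell^h)=G(y',z')+G(y_B,\theta)=A.$$

By Lemma 6(b), $\ell^bR$ is good for every $b<m$. We claim that it is the least good node of its row $I_{j-1+b}$. A smaller one would be $\ell^{j+b}-\ell^{i'}$ with $i'>i+b$. Apply Lemma 6(a) to both nodes. Together with (N2), this gives
$$v_p(i'-i-b)\ge\varepsilon i-C-C_0,\qquad v_p(j+b-i')\ge\varepsilon i'-C-C_0.$$
Both differences are positive. So $i'$ is at least exponential in $i$, and $j$ is at least doubly exponential in $i$. But $j\le i+2k^{N+H}=O(\ell^i)$, a contradiction for large $h$.

The last column of $\ell^bR$ is $h+m-1+b$. Hence the first $m$ elements of $X\cap I_{j-1+b}$, in decreasing order, are the numbers $\ell^bx_a$ with $x_a=R+\ell^{h+m-1-a}$. The column of $\ell^bx_a$ has colour $A_{m-1-a+b,\,b}=M_{a,b}$. ∎

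## 7 Screens when every prime divisor of $k$ divides $\ell$

In this case the nodes $\ell^j-\ell^i$ have no unusual divisibility. Instead we use the columns of $\ell^j$ itself. They have colour $0$ until $\ell^h$ reaches the lowest nonzero digit of $\ell^j$. The matrix will be placed somewhat further on. A definable run of "covered" columns bridges the uncontrolled stretch in between.

**Proposition 3.** *Assume that every prime divisor of $k$ divides $\ell$. After replacing $\ell$ by a suitable power, there is a screen.*

*Proof.* After passing to a power of $\ell$, the minimum $r$ of $v_q(\ell)/v_q(k)$ over the primes $q\mid k$ is an integer with $r\ge3$. Write $\ell=k^ru$. Then $u\ge2$, and some prime divisor of $k$ does not divide $u$. Write $k=k_0k_1$, where $k_1>1$ is the largest divisor of $k$ coprime to $u$. Passing to a further power, we may assume that $k_0\mid u$. Fix a prime $p\mid k_1$, and take $t_0$ from (N3) for $u$ and $k_1$.

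**Step 1: a digit statistic.** Let $D=\{1,\dots,k_0\}$, a set of nonzero base-$k$ digits. Let $\omega_{t_0}<k^{t_0}$ be congruent to $1$ modulo $k_1^{t_0}$ and to $0$ modulo $k_0^{t_0}$. For $t\ge t_0$, let $\omega_{t+1}=\omega_t+dk^t$, where $d$ is the unique digit in $D$ for which $k_0^{t+1}$ divides this sum.

For $y\ge1$, put $\tau(y)=0$ if $y\not\equiv\omega_{t_0}\pmod{k^{t_0}}$. Otherwise, let $\tau(y)$ be the least $t\ge t_0$ such that digit $t$ of $y$ is not in $D$. The uniqueness of the digits $d$ shows, for $t\ge t_0$ and $k_0^t\mid y$, that
$$\tau(y)\ge t\iff y\equiv\omega_t\pmod{k^t}.\tag{5}$$
Put $\tau_h=\tau(u^h)$. We need two properties of these numbers.

- **(T1)** There are $\varepsilon,C>0$ such that $g\ne h$ and $\tau_g,\tau_h\ge t$ imply $v_p(g-h)\ge\varepsilon t-C$.
- **(T2)** For every $t\ge t_0$ there is a residue class, with modulus at most $k^{t+1}$, all of whose large members $h$ satisfy $\tau_h=t$.

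For (T1), note that $0\notin D$ implies $\tau_h=O(h+1)$. So $t'=\min\{t,g,h\}$ is at least $\varepsilon t-O(1)$ for some $\varepsilon>0$. If $t'<t_0$, there is nothing to prove. Otherwise (5) gives $u^g\equiv u^h\pmod{k^{t'}}$, and (N2) applies.

For (T2), use (N3) to solve $u^h\equiv\omega_{t+1}+k_0k^t\pmod{k^{t+1}}$ for large $h$, and apply (5).

The constants in (T1) do not depend on $\Gamma$. We choose $\Gamma>t_0$ so large that
$$\varepsilon d-C>\log_pd\qquad\text{for all }d\ge\Gamma.\tag{6}$$

**Step 2: covered columns.** Let $\tau^*(x)=\tau(x/k^{v(x)})$. Its parity is a $k$-automatic function. Let $h$ be a column of $\ell^j$, and let $x=\ell^j+\ell^h$. A column $g$ of $x$ *covers* $h$ if
$$\tau^*(x+\ell^g)\not\equiv\tau^*(x+k\ell^g)\pmod2.$$
By Lemma 3, it is definable whether $h$ is covered by some $g$.

Put $\delta=r(h-g)$ and $x'=x/k^{rh}=u^h(1+\ell^{j-h})$. The number $x'$ is coprime to $k_1$ and divisible by $k_0^h$. The two values of $\tau^*$ above are
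$$\tau(u^g+k^\delta x')\qquad\text{and}\qquad\tau(u^g+k^{\delta-1}x').$$
If $\tau_g<\delta-1$, then both equal $\tau_g$. If $\tau_g>\delta$ and $g>\delta$, then by (5) they equal $\delta$ and $\delta-1$. Hence
$$\min\{\tau_g,g\}>r(h-g)\ \Longrightarrow\ g\text{ covers }h\ \Longrightarrow\ \tau_g\ge r(h-g)-1.\tag{7}$$

**Step 3: the screen.** Among the columns of $\ell^j$, let

- $h_1$ be the first column of nonzero colour,
- $h_2$ be the first column greater than $h_1$ that is not covered, and
- $h_3$ be the first column of nonzero colour with $h_3\ge h_2$.

Let $X\cap I_j$ consist of the children $\ell^j+\ell^h$ with $h>h_3$. If one of the three columns does not exist, let $X\cap I_j$ be empty. Let $Y$ consist of the elements of $X$ whose column has colour $1$, and let $\prec$ be $<$.

Let $M\in\{0,1\}^{m\times m}$ and $n=2m+1$. Choose $A\in\mathbb F_\pi^{n\times n}$ such that for all $a,b<m$:
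$$A_{0,b}=1,\qquad A_{1,b}=\dots=A_{b,b}=0,\qquad A_{b+1,b}=1,\qquad A_{b+2+a,\,b}=M_{a,b}.$$
It suffices to find $h$ and $j\ge h+n+\Gamma$ such that $G(\ell^j,\ell^h)=A$ and $h_2=h+1$ in each of the rows $I_{j+b}$ with $b<m$. Then $h_3=h+1+b$ in $I_{j+b}$, and the numbers $x_a=\ell^j+\ell^{h+2+a}$ are as required.

**Step 4: placing the matrix.** Take $H,\theta,y_A$ from Lemma 5. For $N\ge t_0$, let $0\le y'<k_0^{N+H}k_1^{t_0}$ be congruent to $0$ modulo $k_0^{N+H}$ and to $1$ modulo $k_1^{t_0}$. Fix $N$ so large that $\ell^ny'<k^N$, and put $y=y'+k^Ny_A$. By (N3), there is a residue class whose large members $j$ satisfy $u^j\equiv y\pmod{k^{N+H}}$.

Call $h$ *admissible* if for some such $j$ we have
$$\ell^h=z'+k^{rj+N}\theta\quad\text{with}\quad0\le\ell^nz'<k^{rj}.$$
This says that $\lambda h-rj$ lies in a fixed interval of positive length. By (N1), the admissible numbers have the same relative density $\beta>0$ in every residue class. Since $\ell^j=k^{rj}u^j$, the difference $j-h$ tends to infinity with $h$. Three applications of (2) give
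$$G(\ell^j,\ell^h)=G(u^j,k^N\theta)=G(y,k^N\theta)=G(y_A,\theta)=A.$$

Fix $W$ with $\ell^W\ge k^N(\theta+1)$. A column $h'\le h-W$ satisfies $\ell^{h'}<k^{rj}$, so it has colour $0$ in all our rows. Column $h$ has colour $1$. Thus $h-W<h_1\le h$. It remains to choose a large admissible $h$ such that the columns $h-W+1,\dots,h$ are covered and column $h+1$ is not.

**Step 5: placing the covered columns.** Let $L\ge W+\Gamma$ be a large power of $p$, and put $t=r(L-1)+1$. Consider the large admissible $h$ for which $g_0=h+1-L$ lies in the residue class of (T2), so that $\tau_{g_0}=t$. These $h$ form a set of density at least $\beta k^{-t-1}$. By (7), $g_0$ covers each of the columns $h-W+1,\dots,h$.

Assume that some $g$ covers $h+1$, and put $d=h+1-g\ge\Gamma$. By (7), $\tau_g\ge rd-1\ge d$. There are three cases.

- If $d=L$, then $t\ge rL-1$. This is false because $r\ge3$.
- If $d<L$, then $\tau_g,\tau_{g_0}\ge d$. By (T1), $\varepsilon d-C\le v_p(L-d)=v_p(d)\le\log_pd$. This contradicts (6).
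- If $d>L$, then $\tau_g,\tau_{g_0}\ge L$. By (T1), $d>g_0-g\ge K$, where $K=p^{\varepsilon L-C}$.

So $h+1$ can only be covered if it belongs to
$$U=\{e\mid\tau_{e-d}\ge d\text{ for some }d\text{ with }K\le d\le e\}.$$

We bound the lower density of $U$. Let $T(Z)=\max_{g\le Z}\tau_g$. By (T1), at most $Zp^{C-\varepsilon d}+1$ numbers $g\le Z$ satisfy $\tau_g\ge d$, and there are none if $d>T(Z)$. Hence
$$|U\cap[0,Z]|\le Z\sum_{d\ge K}p^{C-\varepsilon d}+T(Z).$$
By (T2), there are infinitely many $Z$ with $\tau_{Z+1}>T(Z)$. For these, (T1) gives $Z+1\ge p^{\varepsilon T(Z)-C}$, so $T(Z)=O(\log Z)$. The lower density of $U$ is therefore at most $\sum_{d\ge K}p^{C-\varepsilon d}$.

This bound is doubly exponentially small in $L$, whereas $\beta k^{-t-1}$ is only singly exponentially small. So for large $L$, infinitely many of our numbers $h$ satisfy $h+1\notin U$. For these, $h_2=h+1$ in each of the rows $I_j,\dots,I_{j+m-1}$. ∎

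## 8 Theories of automatic sets

**Theorem 1.** *Let $k,\ell\ge2$ be multiplicatively independent. There are a $k$-automatic set $P$ and an $\ell$-automatic set $Q$, one of which is sparse, such that the first-order theory of $(\mathbb N,<,P,Q)$ is undecidable.*

*Proof.* The statement is symmetric in $k$ and $\ell$, and is unaffected by passing to powers. By Proposition 1, it suffices to find a screen.

If every prime divisor of one base divides the other base, then Proposition 3 applies, possibly after swapping the bases. If the bases are coprime, then Proposition 2(i) applies. In the remaining case, each base has a prime divisor that does not divide the other, and there is a common prime divisor $q$. Since $\lambda$ is irrational, $v_q(\ell)/v_q(k)\ne\lambda$. Swapping the bases inverts both sides. So we may assume that $v_q(\ell)/v_q(k)<\lambda$, and Proposition 2(ii) applies. ∎

For $k=2$ and $\ell=3$ we may take $\pi=2$, so that $s$ is the Thue–Morse sequence. The $2$-automatic predicates in the proof are then residue classes and the Thue–Morse sequence along finitely many arithmetic progressions. The $3$-automatic predicates are obtained from sums of at most five powers of $3$ with bounded coefficients.

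**Theorem 2.** *For a set $B$ of integers that are all at least $2$, the following are equivalent:*

*(a) Any two elements of $B$ are multiplicatively dependent.*

*(b) The MSO theory of $(\mathbb N,<,P_1,\dots,P_m)$ is decidable whenever each $P_i$ is automatic in some base from $B$.*

*(c) The first-order theory of each of these structures is decidable.*

*Proof.* Under (a), the finitely many bases involved have a common power. So the word that records membership in $P_1,\dots,P_m$ is automatic, and hence morphic [1]. Every morphic word has a decidable MSO theory [7]. This proves (b). Clearly (b) implies (c), and (c) implies (a) by Thm. 1. ∎

First-order sentences over infinite words can be translated effectively into LTL formulas [12] and into Büchi automata [6]. Applying Thm. 1 to the characteristic words of $P$ and $Q$, we obtain:

**Corollary 1.** *Let $k,\ell\ge2$ be multiplicatively independent. There are a $k$-automatic word $\alpha$ and an $\ell$-automatic word $\alpha'$ over $\{0,1\}$ such that it is undecidable whether the product word $(\alpha_n,\alpha'_n)_{n\ge0}$ satisfies a given LTL formula. The same holds for acceptance by a given Büchi automaton.*
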